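\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newcommand{\ini}{\phi_{\text{ini}}}
\newcommand{\fin}{\phi_{\text{fin}}}
\newcommand{\BC}{B_{\text{CdL}}}
\newcommand{\BH}{B_{\text{HM}}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{On the Dominance of Coleman-de Luccia Tunneling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study whether the Coleman-de Luccia (CdL) instanton has the least action among all Euclidean solutions describing tunneling between two de Sitter vacua. No symmetry or topology is assumed, and gravity is treated exactly. For a single barrier of arbitrary shape, we show that a solution with a non-constant scalar field exists only if a CdL instanton exists. When the slow-roll parameter is a concave function of the potential, we prove that the least action is attained by a unique solution, which is $O(4)$-symmetric. This extends the Coleman-Glaser-Martin theorem to gravity for this class of potentials. As examples, we consider the $\cos(\phi)$-type potential and its tilted version. In the former, non-constant solutions exist precisely for $0<f<f_{\max}$, so the axion decay constant has no lower bound. The CdL instanton dominates in this whole range if the top of the barrier is at most twice the vacuum energy.
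\end{abstract}

\section{Introduction}

The theory of vacuum decay with gravity was founded by Coleman and de Luccia \cite{CD}, who assumed that the dominant Euclidean solution is $O(4)$-symmetric. For the bounce in flat space \cite{Coleman}, this symmetry is a theorem of Coleman, Glaser and Martin \cite{CGM}. Their proof rests on a minimization problem, and it does not carry over to gravity, where the action is unbounded below.

For de Sitter vacua the symmetry has remained an assumption (see \cite{Espinosa,Li} for statements of the problem). Less symmetric solutions are known or expected both in flat space \cite{ABRS} and in de Sitter space \cite{HW,MW}. Masoumi and Weinberg \cite{MW} found numerically that solutions with $O(3)\times O(2)$ symmetry have a larger action than the CdL instanton. Oshita, Shoji and Yamaguchi \cite{OSY} derived the minimality of the CdL action for large thin-wall bubbles between nearly degenerate AdS vacua, assuming the AdS/CFT correspondence, and left the de Sitter case open.

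Within the $O(4)$ ansatz, Goto and Okuyama \cite{GO} solved the equations numerically for the axion potential, and reported that the CdL instanton exists only in a window $f_{\min}<f<f_{\max}$ of the decay constant. Analytic criteria were given by Jensen and Steinhardt \cite{JS} and by Balek and Demetrian \cite{BD}. According to \cite{BD}, the inequality $-V''>4V/3M_{pl}^2$ is sufficient for an $O(4)$-symmetric solution if it holds at the top of the barrier, and it must hold somewhere on the barrier.

In this paper, we drop the ansatz and compare the CdL instanton with all smooth solutions on all closed four-manifolds. We prove that it has the least action whenever the potential obeys an explicit differential inequality. As far as we know, this is the first such proof for de Sitter vacua with dynamical gravity. We borrow two tools from geometry. One is the comparison of a gradient with that of a one-dimensional model, which goes back to Modica \cite{Modica} and Kr\"oger \cite{Kroger}; see \cite{EGM,Sun} for recent versions under a constant lower bound on the Ricci tensor. The other is a conformal inequality of Gursky \cite{Gursky}. The point of our argument is that the CdL instanton saturates both, with its full backreaction, and that the two can be combined into a sharp bound on the action.

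Section \ref{sec:cdl} sets up the problem. In section \ref{sec:grad} we prove the gradient bound for a general barrier, and in section \ref{sec:B} we prove the bound on the action. Section \ref{sec:ex} treats the examples, and section \ref{sec:con} summarizes the results and what remains open.

\section{Coleman-de Luccia Tunneling}
\label{sec:cdl}

We set $M_{pl}=1$ and write $X=|\nabla\phi|^2$. The Euclidean action and the equations of motion are
\begin{gather}
 S_E=\int_M\Big(-\frac R2+\frac X2+V(\phi)\Big),\\
 \mathrm{Ric}=d\phi\otimes d\phi+Vg,\qquad \Delta\phi=V'. \label{eom}
\end{gather}
The potential is smooth and has critical points $\phi_-<\phi_T<\phi_+$, with values $V_-$, $V_T$, $V_+$. We assume throughout that
\begin{equation}
 V_+\ge V_->0,\quad V'>0\ \text{on }(\phi_-,\phi_T),\quad V'<0\ \text{on }(\phi_T,\phi_+),\quad V''(\phi_T)<0. \label{barrier}
\end{equation}

By an \emph{instanton} we mean a smooth solution of \eqref{eom} on a closed connected Riemannian four-manifold $M$, with $\phi_-\le\phi\le\phi_+$, other than the vacuum solutions $\phi\equiv\phi_\pm$. Since $\mathrm{Ric}\ge V_-g$, any complete solution in this range is compact by Myers' theorem. Solutions related by a diffeomorphism are identified.

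We will use the strong maximum principle in the following form \cite{GT}: if $u\ge0$ obeys $\Delta u+\xi\cdot\nabla u+cu\le0$ with bounded $\xi$ and $c$, then $u>0$ or $u\equiv0$. Applied to $\phi-\phi_-$ and $\phi_+-\phi$, it shows that an instanton never reaches $\phi_\pm$. Since $\int_MV'=0$, either $\phi\equiv\phi_T$ or
\begin{equation}
 \phi_-<\min\phi<\phi_T<\max\phi<\phi_+. \label{range}
\end{equation}

From $R=X+4V$ we get $S_E=-\int_MV$. The bounce factor in the rate $\Gamma=Ae^{-B}$ is therefore
\begin{equation}
 B=\frac{24\pi^2}{V_+}-\int_MV. \label{B}
\end{equation}
The round sphere with $\phi\equiv\phi_T$ is the Hawking-Moss (HM) instanton \cite{HM}, with $\BH=24\pi^2(1/V_+-1/V_T)$. On any solution, the Bochner formula reads
\begin{equation}
 \tfrac12\Delta X=|\nabla^2\phi|^2+(V''+V+X)X. \label{bochner}
\end{equation}

For an $O(4)$-symmetric solution $ds^2=d\tau^2+a(\tau)^2d\Omega_3^2$, the equations become
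\begin{equation}
 \ddot\phi+3h\dot\phi=V',\qquad \ddot a=-\frac a3(V+\dot\phi^2),\qquad \dot a^2=1-\frac{a^2W}{3}, \label{ode}
\end{equation}
where $h=\dot a/a$, and $W=V-\dot\phi^2/2$ is the tunneling potential of \cite{Espinosa}. A \emph{CdL instanton} is a solution which is regular at both poles $\tau=0,\tau_{\max}$ and has $\dot\phi>0$ in between. We denote its end values by $\ini<\fin$, and define a number $\lambda$ by
\begin{equation}
 \int a^3V\,d\tau=\frac{12}{\lambda},\qquad\text{that is,}\qquad \BC=24\pi^2\Big(\frac1{V_+}-\frac1\lambda\Big). \label{lambda}
\end{equation}

We need two properties of such a solution. First, $\dot a$ decreases strictly from $1$ to $-1$. Hence $W>0$ and
\begin{equation}
 \int a^3W(V+\dot\phi^2)\,d\tau=-9\int(1-\dot a^2)\ddot a\,d\tau=12. \label{twelve}
\end{equation}
Second, \eqref{ode} gives
\begin{equation}
 a^3V=2a-\frac{d}{d\tau}(a^2\dot a),\qquad
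 \frac{d}{d\tau}\frac{a^2}{1+\dot a}=a+\frac{a^3\dot\phi^2}{2(1+\dot a)^2}.
\end{equation}
The first identity shows that $\int a\,d\tau=6/\lambda$. In the second, $a^2/(1+\dot a)=3(1-\dot a)/W$ runs from $0$ to $6/V(\fin)$. We conclude that
\begin{equation}
 \lambda>V(\fin)>V_+, \label{lower}
\end{equation}
which is the positivity of $\BC$ known from \cite{Espinosa}.

\section{The Gradient Bound}
\label{sec:grad}

\subsection{Overshooting and undershooting}

We first select a particular CdL instanton, by a precise version of the shooting argument of \cite{Coleman,JS,BD}. For $s\in(\phi_-,\phi_T)$, solve \eqref{ode} with
\begin{equation}
 a(0)=0,\quad \dot a(0)=1,\quad \phi(0)=s,\quad \dot\phi(0)=0 .
\end{equation}
As usual for a regular center, the solution is unique and depends smoothly on $s$, up to and including the constant solutions $s=\phi_-,\phi_T$. The functions $\phi$ and $a/\tau$ are smooth in $\tau^2$.

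We follow the solution as long as $a>0$, $\dot\phi>0$ and $\phi<\phi_+$. This ends at a finite time $\tau_1$, because $\ddot a\le-V_-a/3$. The flux
\begin{equation}
 j=a^3\dot\phi,\qquad \frac{dj}{d\tau}=a^3V',
\end{equation}
has a finite limit at $\tau_1$, so nothing diverges unless $a\to0$. Also, $j$ increases while $\phi<\phi_T$. There are three possibilities.
\begin{itemize}
\item[(O)] $a(\tau_1)>0$, $\dot\phi(\tau_1)>0$ and $\phi(\tau_1)=\phi_+$.
\item[(U)] $a(\tau_1)>0$ and $\dot\phi(\tau_1)=0$. Then $\phi(\tau_1)>\phi_T$, and $\phi(\tau_1)\ne\phi_+$ by uniqueness. Thus $\ddot\phi(\tau_1)<0$.
\item[(C)] $a(\tau_1)=0$.
\end{itemize}
The conditions (O) and (U) are open in $s$. In case (C) the limit of $j$ must vanish. Otherwise $a\dot\phi\to\infty$, the last equation of \eqref{ode} gives $\dot\phi\ge|h|$ near $\tau_1$, and $\phi$ diverges. It follows that $\dot\phi=-a^{-3}\int_\tau^{\tau_1}a^3V'=O(\tau_1-\tau)$ and $\dot a\to-1$. So the second pole is regular, and (C) is a CdL instanton with $\phi_T<\fin<\phi_+$.

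In cases (O) and (C), we regard $\dot\phi^2$ as a function $Y_s(\phi)$. It is smooth up to the poles and has simple zeros there, since $\ddot\phi=V'/4\neq0$ at a pole.

We claim that (O) holds for $s$ near $\phi_-$, and that
\begin{equation}
 Y_s\to\infty\quad\text{as }s\to\phi_-,\ \text{uniformly on compact subsets of }(\phi_-,\phi_+]. \label{start}
\end{equation}
Fix $\alpha\in(\phi_-,\phi_T)$ and $N>0$ with $9N^2(\phi_T-\alpha)>\max|V'|$. On the true vacuum sphere, $h\to-\infty$ at the second pole. Hence, for $s$ near $\phi_-$, there is a time at which $h\le-N$ and still $\phi<\alpha$. Since $h$ is decreasing, from then on
\begin{equation}
 \frac{d\dot\phi}{d\phi}\ge 3N+\frac{V'}{\dot\phi}.
\end{equation}
This gives $\dot\phi\ge3N(\phi-\alpha)$ on $[\alpha,\phi_T]$. By the choice of $N$, $\dot\phi$ keeps increasing beyond $\phi_T$, which excludes (U) and (C). As $\alpha$ is arbitrary and $N$ can be arbitrarily large, the claim follows.

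Let $s_*\le\phi_T$ be the largest number such that (O) holds on all of $(\phi_-,s_*)$. If $s_*<\phi_T$, then $s_*$ is of type (C), because (O) and (U) are open. From now on ``the CdL instanton'' means this solution, and we write $Y=Y_{s_*}$.

\subsection{Comparison with a general instanton}

\begin{theorem}\label{t1}
If $s_*=\phi_T$, every instanton has $\phi\equiv\phi_T$. If $s_*<\phi_T$, every instanton obeys
\begin{equation}
 \ini\le\phi\le\fin,\qquad |\nabla\phi|^2\le Y(\phi). \label{grad}
\end{equation}
If $|\nabla\phi|^2=Y(\phi)$ at a single point, it is the CdL instanton.
\end{theorem}

\begin{proof}
The case $\phi\equiv\phi_T$ is trivial, so we assume \eqref{range}. Let $s$ be of type (O) or (C), and suppose that the range of $\phi$ lies in the domain of $Y_s$. Define
\begin{equation}
 P_s=Y_s(\phi)-X,\quad b=\frac{2Y_s'-V'}{3Y_s},\quad
 Z=\nabla^2\phi-\frac{V'}4g-b\Big(d\phi\otimes d\phi-\frac X4g\Big).
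\end{equation}
The function $b(\phi)$ is smooth also at a pole, because $Y_s'=2\ddot\phi=V'/2$ there. Expanding $|Z|^2$ gives
\begin{equation}
 |\nabla^2\phi|^2=|Z|^2+\tfrac14V'^2+b\,\nabla\phi\cdot\nabla X-\tfrac12bV'X-\tfrac34b^2X^2 .
\end{equation}
Inserting this into \eqref{bochner}, we obtain
\begin{equation}
 \tfrac12\Delta P_s-b\,\nabla\phi\cdot\nabla P_s+q(\phi,X)=-|Z|^2, \label{Peq}
\end{equation}
where
\begin{equation}
 q=(1-\tfrac34b^2)X^2+(bY_s'-\tfrac12bV'+V''+V-\tfrac12Y_s'')X+\tfrac14V'^2-\tfrac12Y_s'V'.
\end{equation}
The identity \eqref{Peq} is local, so it also holds on the $O(4)$-symmetric solution which defines $Y_s$. There $P_s=0$, and $Z=0$ because $\ddot\phi-h\dot\phi=bY_s$. Hence $q(\phi,Y_s(\phi))=0$, and the polynomial $q$ is divisible by $Y_s-X$. On $M$ we thus have $q=cP_s$ with $c$ bounded, and the strong maximum principle gives
\begin{equation}
 P_s\ge0\quad\Longrightarrow\quad P_s>0\ \text{ or }\ P_s\equiv0. \label{alt}
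\end{equation}
If $s$ is of type (O), then $P_s\equiv0$ is impossible, since $X=0<Y_s$ at the maximum of $\phi$.

Now we slide $s$. Put $s_0=\min(s_*,\min\phi)<\phi_T$, and consider the set of $s\in(\phi_-,s_0)$ for which $P_s>0$ on $M$. It is open, it is non-empty by \eqref{start}, and it is closed in this interval by \eqref{alt}. So it is the whole interval. Letting $s\to s_0$, we find $X\le Y_{s_0}(\phi)$ wherever $\phi$ is in the interior of the domain of $Y_{s_0}$. Where $\phi=s_0$, both sides vanish.

If $\min\phi<s_*$, then $s_0$ is of type (O), and $P_{s_0}\ge0$ vanishes at the minimum of $\phi$. We have just seen that this is impossible. Therefore $s_*\le\min\phi<\phi_T$, the CdL instanton exists, and $X\le Y(\phi)$ wherever $\phi<\fin$.

Suppose that $\Omega=\{\phi>\fin\}$ is not empty. Take a small geodesic ball in $\Omega$ which touches $\partial\Omega$ at a point $x$. Since $\Delta\phi<0$ in $\Omega$, the Hopf boundary lemma \cite{GT} gives $X(x)>0$. Then $x$ is a limit of points with $\phi<\fin$, so $X(x)\le Y(\fin)=0$. This contradiction proves \eqref{grad}.

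Finally, if $X=Y(\phi)$ at one point, then \eqref{alt} and \eqref{Peq} give $X\equiv Y(\phi)$ and $Z\equiv0$. The critical points of $\phi$ lie at $\ini$ and $\fin$, and they are isolated because $\nabla^2\phi=V'g/4$ there. Away from them $\tau(\phi)$ has unit gradient, and all principal curvatures of its level sets equal $(V'-bY)/(4\sqrt Y)=h$. Hence $g=d\tau^2+a(\tau)^2g_\Sigma$ with a fixed metric $g_\Sigma$ on a connected three-manifold. Smoothness at the minimum of $\phi$ forces $g_\Sigma=d\Omega_3^2$.
\end{proof}

\subsection{Existence}

The two criteria of \cite{BD} can now be stated without the ansatz:
\begin{align}
 -V''\le\tfrac43V\ \text{ on }[\phi_-,\phi_+]\quad&\Longrightarrow\quad\text{every instanton has }\phi\equiv\phi_T, \label{no}\\
 -V''(\phi_T)>\tfrac43V_T\quad&\Longrightarrow\quad s_*<\phi_T. \label{yes}
\end{align}
We include short proofs. For \eqref{no}, integrate \eqref{bochner} and use $|\nabla^2\phi|^2\ge V'^2/4$ and $\int_M V'^2=-\int_M V''X$. The result is $\int_M(\frac34V''+V+X)X\le0$, so $X\equiv0$.

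For \eqref{yes}, put $m^2=-V''(\phi_T)$, $H^2=V_T/3$ and $a=H^{-1}\sin H\tau$. As $s\to\phi_T$, the ratio $\dot\phi/(\phi_T-s)$ converges locally uniformly on $[0,\pi/H)$ to a function $\eta$, with $\eta\simeq m^2\tau/4$ near $\tau=0$. The linearized equation $\ddot\eta+3h\dot\eta+(m^2-3/a^2)\eta=0$ can be written as
\begin{equation}
 \frac{d}{d\tau}\Big(a^5\frac{d}{d\tau}\frac\eta a\Big)=-(m^2-4H^2)a^4\eta .
\end{equation}
If $\eta$ stayed positive, we would have $d(\eta/a)/d\tau\le-C/a^5$ near $\pi/H$ with $C>0$, and so $\eta/a\to-\infty$. Hence $\eta$ changes sign, and all $s$ near $\phi_T$ are of type (U).

\section{The Bounce Factor}
\label{sec:B}

Gursky \cite{Gursky} proved that a closed four-manifold of positive scalar curvature satisfies
\begin{equation}
 \int_M\Big(\frac{R^2}{24}-\frac12\Big|\mathrm{Ric}-\frac R4g\Big|^2\Big)\le16\pi^2 .
\end{equation}
Indeed, the left side is conformally invariant by the Gauss-Bonnet formula. In a Yamabe metric it is at most $\mathcal Y^2/24$, where the Yamabe constant $\mathcal Y$ is positive and at most $8\sqrt6\pi$, its value on the sphere.

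For an instanton $R=X+4V>0$, and the traceless Ricci tensor has squared norm $3X^2/4$. The inequality becomes
\begin{equation}
 \int_M\Big(V-\frac X2\Big)(V+X)\le24\pi^2. \label{gursky}
\end{equation}
By \eqref{twelve}, every CdL instanton saturates it.

To turn \eqref{gursky} into a bound on $\int_MV$, we define for a constant $\mu$
\begin{align}
 F_\mu(\phi,X)&=\Big(V-\frac X2\Big)(V+X)-\mu V=V(V-\mu)+\frac{X(V-X)}2,\\
 E_\mu(\phi)&=\Big(\frac32V-\mu\Big)V'^2-V(V-\mu)V''.
\end{align}
Along the CdL instanton, direct differentiation gives
\begin{equation}
 \frac{d}{d\tau}\Big[\frac{jV(V-\mu)}{V'}\Big]=a^3F_\mu(\phi,Y)+a^3Y\Big(\frac{E_\mu}{V'^2}+\frac Y2\Big) \label{key}
\end{equation}
for $\phi\ne\phi_T$, while \eqref{lambda} and \eqref{twelve} give
\begin{equation}
 \int a^3F_\mu(\phi,Y)\,d\tau=12\Big(1-\frac\mu\lambda\Big). \label{intF}
\end{equation}
For $\mu=V_T$, the bracket in \eqref{key} is smooth across $\phi_T$ and vanishes at both poles. Integrating, we learn that
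\begin{equation}
 E_{V_T}\ge0\ \text{ on }[\ini,\fin]\quad\Longrightarrow\quad\lambda<V_T. \label{upper}
\end{equation}

\begin{theorem}\label{t2}
Suppose that the CdL instanton exists and that $E_\lambda\ge0$ on $[\ini,\fin]$. Then every instanton obeys
\begin{equation}
 B\ \ge\ \BC+\frac1{2\lambda}\int_MX\,\big(Y(\phi)-X\big)\ \ge\ \BC, \label{main}
\end{equation}
and $B=\BC$ holds only for the CdL instanton.
\end{theorem}

\begin{proof}
The idea is to add a total derivative to $F_\lambda$ which makes it non-negative in the region \eqref{grad}. Along the CdL instanton, define
\begin{equation}
 G(\tau)=\int_0^\tau a^3F_\lambda(\phi,Y)\,d\tau,\qquad w=-\frac Gj .
\end{equation}
By \eqref{intF}, $G$ vanishes at both poles. At a distance $\rho$ from either pole, $G$ and $j$ are $\rho^4$ times smooth functions of $\rho^2$, and $j/\rho^4$ does not vanish. Therefore $w$ is a smooth function of $\phi$ on $[\ini,\fin]$.

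Since $d(jw)/d\tau=a^3(w'Y+wV')$, the quadratic polynomial $F_\lambda+w'X+wV'$ in $X$ vanishes at $X=Y$. It factorizes as
\begin{equation}
 F_\lambda(\phi,X)+w'X+wV'=(Y-X)\Big(\nu+\frac X2\Big),\qquad \nu=\frac{Y-V}2-w'. \label{factor}
\end{equation}
Let us show that $\nu\ge0$. Setting $X=0$ gives $Y\nu=V(V-\lambda)+wV'$. Hence
\begin{equation}
 \frac{jY\nu}{V'}=\frac{jV(V-\lambda)}{V'}-G .
\end{equation}
This expression vanishes at both poles. By \eqref{key} and the hypothesis, it is strictly increasing on each side of $\phi_T$. So it is positive for $\phi<\phi_T$, where $V'>0$, and negative for $\phi>\phi_T$, where $V'<0$. By continuity $\nu\ge0$ on the whole interval.

Now take any instanton. By Theorem \ref{t1}, $w(\phi)$ is a smooth function on $M$, and $w'X+wV'$ is the divergence of $w\nabla\phi$. From \eqref{B}, \eqref{gursky} and \eqref{factor},
\begin{equation}
 \lambda(B-\BC)=24\pi^2-\lambda\int_MV\ \ge\ \int_MF_\lambda=\int_M(Y-X)\Big(\nu+\frac X2\Big).
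\end{equation}
As $X\le Y$ and $\nu\ge0$, this proves \eqref{main}.

If $B=\BC$ and $\phi$ is not constant, then $X=Y$ at some point, and Theorem \ref{t1} identifies the solution. If $\phi\equiv\phi_T$, then \eqref{gursky} gives $B\ge\BH$. At $\phi_T$ we have $V_T(V_T-\lambda)=Y\nu\ge0$, and $\lambda=V_T$ would contradict \eqref{upper}. Thus $\BH>\BC$.
\end{proof}

The hypothesis of Theorem \ref{t2} involves the number $\lambda$, but it can often be checked without solving any equation. On each side of the barrier, regard the slow-roll parameter
\begin{equation}
 \epsilon=\frac{V'^2}{2V^2}
\end{equation}
as a function of $V$. Its derivative is $\epsilon_V=V''/V^2-V'^2/V^3$, and
\begin{equation}
 E_\mu=V^3\big[\epsilon+(\mu-V)\epsilon_V\big]. \label{tangent}
\end{equation}
So $E_\lambda\ge0$ says that the tangent lines to the graph of $\epsilon(V)$ are non-negative at $\lambda$. This leads to our main result.

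\begin{theorem}\label{t3}
Suppose that $\epsilon$ is a concave function of $V$ on each side of the barrier.
\begin{itemize}
\item[(i)] If $-V''(\phi_T)>\frac43V_T$, the CdL instanton exists and is the unique instanton of least action.
\item[(ii)] If $-V''(\phi_T)\le\frac43V_T$, every instanton has $\phi\equiv\phi_T$, and the HM instanton is the unique instanton of least action.
\end{itemize}
\end{theorem}

\begin{proof}
(i) Existence is \eqref{yes}. Any $\mu\in[V_+,V_T]$ is a value of $V$ on both sides of the barrier. A concave function lies below its tangents, so $E_\mu\ge V^3\epsilon(\mu)\ge0$. By \eqref{lower} and \eqref{upper} we have $V_+<\lambda<V_T$, and Theorem \ref{t2} applies.

(ii) Concavity gives $-\epsilon_V\le-\epsilon_V(V_T)=-V''(\phi_T)/V_T^2$. Then $-V''/V=-2\epsilon-V\epsilon_V\le\frac43$, and \eqref{no} applies. Now $\mathrm{Ric}=V_Tg$, and by Bishop's theorem \cite{Besse} the volume is at most that of the round sphere, with equality only for the sphere.
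\end{proof}

Theorem \ref{t3} requires neither a thin wall, nor weak gravity, nor degenerate vacua. Given any heights $V_T>V_+\ge V_->0$, choose smooth concave functions $\epsilon_\pm$ on $[V_\pm,V_T]$ which are positive inside, vanish at the ends and agree near $V_T$. Then $V'^2=2V^2\epsilon_\pm(V)$ defines a smooth barrier to which the theorem applies.

\section{Examples}
\label{sec:ex}

When $\epsilon$ is not concave we need an upper bound on $\lambda$, so we begin with some estimates. Let $\av{\cdot}$ be the volume average over the CdL instanton. Since $\dot W=3h\dot\phi^2$, $W$ first increases and then decreases, and hence $W\ge V_-$. With \eqref{ode}, \eqref{lambda} and \eqref{twelve}, this gives
\begin{equation}
 \dot\phi^2\le2(V-V_-),\qquad a^2\le\frac3{V_-},\qquad \lambda\av{V}\le\av{V^2}+\tfrac12\av{V\dot\phi^2}. \label{est}
\end{equation}
We also have
\begin{equation}
 6\av{h^2}=\av{V+\dot\phi^2},\qquad \av{\ddot\phi^2/\dot\phi^2}=\av{V''}+\tfrac32\av{V+\dot\phi^2}. \label{hardy}
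\end{equation}
The first identity is $2\int a\dot a^2=-\int a^2\ddot a$. For the second, differentiate the scalar equation to get $d(a^3\ddot\phi)/d\tau=a^3(V''-3\dot h)\dot\phi$. Then divide by $\dot\phi$, integrate by parts, and use $-3\dot h=V+\dot\phi^2+3h^2$. The boundary terms vanish like $a^2$.

\subsection{Periodic potential}

Our first example is the axion potential of \cite{GO},
\begin{equation}
 V=\Lambda^4\big(v_0+v_1\cos(\phi/f)\big),\qquad v_0>v_1>0. \label{cos}
\end{equation}

Here nothing is lost by restricting $\phi$ to one barrier. The axion cannot wind, because $\pi_1(M)$ is finite by Myers' theorem. Following \cite{Modica}, consider a minimum of $V-X/2$ on $M$. If $X>0$ there, then $\nabla\phi$ is an eigenvector of $\nabla^2\phi$ with eigenvalue $V'$, and \eqref{bochner} gives $\Delta(V-X/2)\le-X(X+V)<0$. This is impossible at a minimum, so $X=0$ there and $X\le2(V-V_+)$ everywhere. By Gr\"onwall's inequality along geodesics, a non-constant $\phi$ never reaches a minimum of $V$.

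Restoring $M_{pl}$ for a moment, we put
\begin{equation}
 f_{\max}=M_{pl}\sqrt{\frac{3v_1}{4(v_0+v_1)}}. \label{fmax}
\end{equation}
For $f<f_{\max}$ the criterion \eqref{yes} holds. For $f\ge f_{\max}$ we have
\begin{equation}
 \tfrac34V''+V=\Lambda^4\Big[v_0+v_1\Big(1-\frac3{4f^2}\Big)\cos\frac\phi f\Big]\ge0,
\end{equation}
and \eqref{no} holds. Therefore \emph{a closed solution with non-constant $\phi$, of any symmetry and topology, exists if and only if $0<f<f_{\max}$.} For $O(4)$-symmetric solutions, this range already follows from \cite{BD}.

In particular, there is no lower bound $f_{\min}$. For the parameters stated in \cite{GO}, namely $V_T=1$, $V_T-V_+=1/200$ and $\Lambda/M_{pl}=1/100$, the exact range is $0<f/\Lambda<5\sqrt3/2\simeq4.33$, whereas $1.3\le f/\Lambda\le8.6$ was reported. We suspect that the lower end reflects the finite precision of shooting. The upper end is close to $2f_{\max}$, which may indicate a different normalization of $f$.

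Next we turn to the action. We have
\begin{equation}
 \epsilon=\frac{(V_T-V)(V-V_+)}{2f^2V^2},\qquad
 \epsilon_{VV}=\frac{(V_T+V_+)(V-V_c)}{f^2V^4},\qquad V_c=\frac{3V_TV_+}{V_T+V_+}.
\end{equation}
Thus $\epsilon$ is concave exactly when $V_T\le2V_+$, and Theorem \ref{t3} gives the following. \emph{For $v_0\ge3v_1$ and every $0<f<f_{\max}$, the CdL instanton is the unique instanton of least action.} It beats the HM instanton, all oscillating solutions, and all solutions of lower symmetry or other topology. The numerical examples of \cite{GO} have $v_0=399v_1$.

For $v_1<v_0<3v_1$ the same conclusion holds when $f$ is small enough. Indeed, $\epsilon$ is concave below $V_c$ and decreasing above $V_c$, so \eqref{tangent} gives $E_\lambda\ge0$ whenever $\lambda\le V_c$. It remains to show that $\lambda\to V_+$ as $f\to0$. From $V'/\dot\phi=\ddot\phi/\dot\phi+3h$, \eqref{hardy} and the Cauchy-Schwarz inequality,
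\begin{equation}
 f^2\av{V'^2/\dot\phi^2}=f^2\av{V''}+O(f)=\tfrac12(V_T+V_+)-\av V+O(f).
\end{equation}
By \eqref{est} the left side is at least $\frac12\av{V_T-V}$. Hence $\av{V-V_+}=O(f)$, and \eqref{est} gives $\lambda=V_++O(f)$.

\subsection{Tilted periodic potential}

To lift the degeneracy of the vacua, we add a linear term. An overall factor in $V$ can be absorbed into the metric, so we write
\begin{equation}
 V=v+\cos\theta+\delta\,\theta,\qquad \theta=\phi/f,\qquad v\ge20,\quad 0<\delta\le\tfrac1{10}.
\end{equation}
We have not optimized these numerical limits. The top of the barrier is at $\theta_T=\arcsin\delta$, and the vacua are at $\theta_\pm=\pm\pi-\theta_T$. On the barrier, $v-1.33\le V\le v+1.01$. Let
\begin{equation}
 V_1=V|_{\theta=-\theta_T}=V_T-2\delta\theta_T\ge v+0.98 .
\end{equation}

We claim that $E_\lambda\ge0$ if $\lambda\le V_1$. We compute
\begin{equation}
 f^2V^2\epsilon_{VV}=\frac{\sin\theta}{\delta-\sin\theta}+\frac{4\cos\theta}V+\frac{3(\delta-\sin\theta)^2}{V^2},
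\end{equation}
where the last two terms add up to less than $1/2$. The barrier splits into the following parts.
\begin{itemize}
\item On $(\theta_T,\theta_+)$ and on $[-\pi+\theta_T,-\theta_T]$, the first term is at most $-1/2$, so $\epsilon$ is concave. On both intervals $V$ takes the value $\lambda\in(V_+,V_1]$, and hence $E_\lambda\ge0$.
\item On $[-\theta_T,\theta_T]$ we have $V\ge\lambda$ and $V''<0$, so both terms of $E_\lambda$ are non-negative.
\item On $[\theta_-,-\pi+\theta_T]$ we have $V<V_+<\lambda$ and $VV''>V'^2$. Thus $\epsilon_V>0$, and \eqref{tangent} is positive.
\end{itemize}
This proves the claim. By \eqref{lambda}, Theorem \ref{t2} therefore applies unless $\BC$ is within a fraction $O(\delta^2)$ of $\BH$ or exceeds it.

Finally we check that $\lambda<V_1$ for $f\le1/(10\sqrt v)$, where the CdL instanton exists by \eqref{yes}. From \eqref{est} we get $\dot\phi^2\le4.68$ and the rough bound $\lambda\le v+3.35$. The right side of the second identity in \eqref{hardy} is non-negative, so $\av{\cos\theta}\le\frac32f^2\av{V+\dot\phi^2}\le0.02$. Hence $\av V\le v+0.34$. The variance of $V$ is at most $1.17^2$, so $\av{V^2}/\av V\le v+0.42$. The barrier has width $2\pi f$, and therefore
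\begin{equation}
 \frac{\av{V\dot\phi^2}}{2\av V}\le\frac{V_T\lambda}{24}\int a^3\dot\phi\,d\phi
 \le\frac{V_T\lambda}{24}\Big(\frac3{V_-}\Big)^{3/2}2\pi f\sqrt{4.68}\le0.41 .
\end{equation}
Then \eqref{est} gives $\lambda\le v+0.83<V_1$. We conclude that \emph{for $f\le M_{pl}/(10\sqrt v)$ the CdL instanton is the unique instanton of least action.} This range includes bubbles which are arbitrarily small compared with the horizon.

\section{Conclusion and Discussion}
\label{sec:con}

We have compared the CdL instanton with all smooth Euclidean solutions between two de Sitter vacua. For every barrier obeying \eqref{barrier}, it bounds the range and the gradient of the scalar field in any other solution. Giving up the $O(4)$ symmetry therefore never enlarges the region of parameters in which non-constant solutions exist. Under the condition $E_\lambda\ge0$, and in particular when the slow-roll parameter is concave in $V$, the CdL instanton is also the unique solution of least action. For the axion potential, the numerical window of \cite{GO} is replaced by the exact range $0<f<f_{\max}$, and the $O(4)$ ansatz is justified throughout this range when $V_T\le2V_+$.

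We have not proved the dominance for every potential. The condition $E_\lambda\ge0$ is sufficient, and we do not expect it to be necessary. The axion potential with $V_T>2V_+$ is covered only for $\lambda\le V_c$, and the tilted potential only for $\lambda\le V_1$. The $1/\cosh$ potential of \cite{GO}, whose vacua lie at infinity, is not covered. Our argument also uses $V>0$ and four dimensions, and it says nothing about singular or complex saddles, or about negative modes. The proof of Theorem \ref{t2} uses \eqref{Peq} only through the sign of $Y-X$, and integrating \eqref{Peq} against a suitable weight may allow the condition on the potential to be weakened.

\begin{thebibliography}{99}
\bibitem{CD} S.~Coleman and F.~De Luccia, Phys. Rev. D {\bf 21} (1980) 3305.
\bibitem{Coleman} S.~Coleman, Phys. Rev. D {\bf 15} (1977) 2929.
\bibitem{CGM} S.~Coleman, V.~Glaser and A.~Martin, Commun. Math. Phys. {\bf 58} (1978) 211.
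\bibitem{Espinosa} J.~R.~Espinosa, ``A fresh look at the calculation of tunneling actions including gravitational effects,'' arXiv:1808.00420.
\bibitem{Li} L.~Li, ``Testing holographic computation of entanglement pseudo-entropy in dS$_3$/ICFT$_2$,'' arXiv:2608.26997, section 2.1.
\bibitem{ABRS} G.~Avraham, K.~Blum, O.~Rosner and I.~G.~Smith, ``The O(4)-breaking bubble,'' arXiv:2606.16024.
\bibitem{HW} J.~C.~Hackworth and E.~J.~Weinberg, ``Oscillating bounce solutions and vacuum tunneling in de Sitter spacetime,'' hep-th/0410142.
\bibitem{MW} A.~Masoumi and E.~J.~Weinberg, Phys. Rev. D {\bf 86} (2012) 104029, arXiv:1207.3717.
\bibitem{OSY} N.~Oshita, Y.~Shoji and M.~Yamaguchi, ``Is the Coleman de Luccia action minimum?: AdS/CFT approach,'' arXiv:2308.02159.
\bibitem{GO} Y.~Goto and K.~Okuyama, ``Numerical analysis of Coleman-de Luccia tunneling,'' arXiv:1601.07632.
\bibitem{JS} L.~G.~Jensen and P.~J.~Steinhardt, Nucl. Phys. B {\bf 237} (1984) 176.
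\bibitem{BD} V.~Balek and M.~Demetrian, ``A criterion for bubble formation in de Sitter universe,'' gr-qc/0311040.
\bibitem{Modica} L.~Modica, Commun. Pure Appl. Math. {\bf 38} (1985) 679.
\bibitem{Kroger} P.~Kr\"oger, J. Differential Geom. {\bf 36} (1992) 315.
\bibitem{EGM} J.~M.~Espinar, F.~Gonz\'alez-Ib\'a\~nez and D.~A.~Mar\'in, ``Comparison methods for semilinear elliptic problems on Riemannian manifolds with a Ricci lower bound,'' arXiv:2603.28479.
\bibitem{Sun} L.~Sun, ``Sharp gradient comparison and rigidity for semilinear equations on manifolds,'' arXiv:2610.34207.
\bibitem{Gursky} M.~J.~Gursky, Commun. Math. Phys. {\bf 207} (1999) 131.
\bibitem{GT} D.~Gilbarg and N.~S.~Trudinger, {\it Elliptic Partial Differential Equations of Second Order}, Springer, section 3.2.
\bibitem{HM} S.~W.~Hawking and I.~G.~Moss, Phys. Lett. B {\bf 110} (1982) 35.
\bibitem{Besse} A.~L.~Besse, {\it Einstein Manifolds}, Springer (1987).
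\end{thebibliography}

\end{document}
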